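\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathcal{N}}
\def\W{\mathcal{W}}
\def\M{\mathcal{M}}
\def\D{\mathcal{D}}
\def\I{\mathcal{I}}
\def\eps{\varepsilon}
\def\fin{\mathrm{fin}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Sharp Sobolev bounds on persistence barcodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buhovsky, Payette, Polterovich, Polterovich, Shelukhin and Stojisavljevi\'c proved that the barcode of a $W^{k,p}$ section on an $n$-manifold has $O(\delta^{-n/k})$ bars longer than $\delta$, provided $kp>n$. We obtain the optimal form of this theorem. The $n/k$-th powers of the lengths of the bars are summable, and their sum is controlled by the critical norm: that of $W^{k,1}$ for $k\ge n$, and that of the Sobolev--Lorentz space $W^kL^{n/k,1}$ for $k<n$. In particular, the total length of the barcode of a function and the integral of the Betti numbers of its level sets are bounded by its $W^{n,1}$ norm. The proof combines integral geometry, approximation by splines with one knot, and an estimate for local modifications of barcodes.
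\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Summing oscillations}
The oscillations of a function of one variable add up to the $L^1$ norm of its derivative. This paper is about the corresponding inequality in several variables, where oscillations are recorded by the bars of a persistence barcode.

Throughout, $M$ is a compact connected Riemannian manifold of dimension $n$, with or without boundary, and $E\to M$ is a real vector bundle with an inner product. Homology is taken over a fixed field. For a continuous function $f$, consider the barcode of the filtration $\{f\le t\}$, in all degrees together. We write $\beta_1(f)\ge\beta_2(f)\ge\dots$ for the lengths of its finite bars, padded with zeros, and $\N_\delta(f)$ for the number of all bars longer than $\delta$.

The main theorem of Buhovsky, Payette, I.~Polterovich, L.~Polterovich, Shelukhin and Stojisavljevi\'c \cite[Theorems 1.1 and 1.12]{BPPPSS} says that for $p\ge1$, an integer $k>n/p$ and a section $s$ of $E$,
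\begin{equation}\label{eq:old}
\N_\delta(\pm|s|)\le C\delta^{-n/k}\|s\|_{W^{k,p}}^{n/k}+\dim H_*(M).
\end{equation}
Equivalently, $\beta_j\le Cj^{-k/n}\|s\|_{W^{k,p}}$. This is an estimate of weak type, and it allows the series $\sum\beta_j^{n/k}$ to diverge. It also leaves out the critical case $kp=n$. We remove both limitations. Put
\[
Y=L^1\quad\text{if }k\ge n,\qquad Y=L^{n/k,1}\quad\text{if }k<n,
\]
where $\|g\|_{L^{\tau,1}}=\int_0^\infty|\{|g|>t\}|^{1/\tau}dt$ is the Lorentz norm. Let $\W^k$ be the space of sections whose derivatives of order at most $k$ lie in $Y$. It contains $W^{k,p}$ whenever $kp>n$. Recall that it embeds in $C^0$ and that smooth sections are dense in it, see \cite{BKK,KK}.

\begin{theorem}\label{thm:main}
For all integers $n,k\ge1$ and every $s\in\W^k(M;E)$,
\begin{equation}\label{eq:main}
\sum_{j}\beta_j(\pm|s|)^{n/k}\le C\|s\|_{\W^k}^{n/k},
\end{equation}
where $C$ depends only on $M,E,k$. The same bound holds for the barcode of a real-valued function $f\in\W^k(M)$.
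\end{theorem}

The most delicate case is $k=n$, where the theorem reads
\[
\sum_j\beta_j(f)\le C\|f\|_{W^{n,1}}.
\]
On surfaces, a bound of this kind follows from the total curvature argument of L.~Polterovich and Sodin \cite{PS}, as shown in \cite{PPS}. In arbitrary dimension, the sums $\sum\beta_j^a$ were bounded by the Lipschitz constant for $a>n$ in \cite{CSEHM}, and Perez \cite{Perez} observed that \eqref{eq:old} bounds them for $a>n/k$. A sub-Riemannian version of \eqref{eq:old}, in degrees $0$ and $n-1$ and with a loss in the exponent, appears in \cite{SS}. The spaces $\W^k$ are those in which Bourgain, Korobkov and Kristensen \cite{BKK} and Korobkov and Kristensen \cite{KK} proved the sharp Morse--Sard theorems.

\subsection{Coarse nodal counts and the Banach indicatrix}
Following \cite{BPPPSS}, let $m_i(s,\delta)$ be the rank of the map $H_i(\{|s|>\delta\})\to H_i(\{s\ne0\})$, and let $z_i(s,\delta)$ be the rank of $H_i(\{s=0\})\to H_i(\{|s|<\delta\})$.

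\begin{cor}\label{cor:count}
Let $s\in\W^k(M;E)$. Then \eqref{eq:old} holds with $\W^k$ in place of $W^{k,p}$, and
\[
m_i(s,\delta),\ z_i(s,\delta)\le C\delta^{-n/k}\|s\|_{\W^k}^{n/k}+\dim H_i(M).
\]
Moreover, $\N_\delta(\pm|s|)$, $m_i(s,\delta)$ and $z_i(s,\delta)$ are $o(\delta^{-n/k})$ as $\delta\to0$.
\end{cor}

Since \eqref{eq:main} involves no threshold, it also controls ordinary Betti numbers on average. Let $b(A)$ denote the total \v Cech Betti number of a compact set $A$.

\begin{theorem}\label{thm:ind}
If $k\ge n$ and $f\in W^{k,1}(M)$, then
\[
\int_\R b\big(f^{-1}(t)\big)^{k/n}\,dt\le C(M,k)\,\|f\|_{W^{k,1}}.
\]
\end{theorem}

For $n=k=1$ this is the upper bound in Banach's indicatrix theorem. For functions with bounded derivatives, integrability of the number of components of level sets is a classical subject \cite{Kronrod,Vitushkin,Ivanov,Gulevich}, and Betti numbers of fibers were estimated by Yomdin \cite{Yomdin}. For $f\in W^{n,1}(\R^n)$, almost every level set is a finite union of compact $C^1$ manifolds \cite{BKK}. Theorem \ref{thm:ind} is a quantitative counterpart of that finiteness.

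\subsection{Optimality}
Neither side of \eqref{eq:main} can be improved, in the following sense.

\begin{theorem}\label{thm:sharp}
{\rm(i)} For every sequence $b_1\ge b_2\ge\dots\ge0$ with $\sum b_j^{n/k}<\infty$ there is a $C^k$ section $s$ with $\beta_j(|s|)\ge b_j$ for all $j$ and $\|s\|_{C^k}^{n/k}\le C\sum b_j^{n/k}$.

{\rm(ii)} Let $k<n$ and $q>1$. There are smooth sections with $\beta_1(\pm|s|)\ge1$ whose derivatives of order at most $k$ are arbitrarily small in $L^{n/k,q}$. In particular, $\W^k$ cannot be replaced by $W^{k,n/k}$.
\end{theorem}

The examples are sums of bumps, of the kind used in \cite{CSEHM,PPS,ST}. As in \eqref{eq:old}, the order $k$ is an integer; we do not treat fractional smoothness.

\subsection{Ideas of the proof}
From \cite{Yomdin,BPPPSS} we take the idea of approximating on dyadic cubes by semialgebraic functions. The $n/k$-th powers of the errors of polynomial approximation need not be summable over all cubes, so two changes are needed.

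First, we pay nothing for a cube on which $|s|^2$ is close to a non-constant affine function. Refining the approximation there amounts to composing with a homeomorphism, which does not affect the barcode.

Second, when $k=n$, the derivative $D^ns$ may concentrate on a hypersurface along which $|s|$ is critical. Then all scales contribute equally to the polynomial error. We therefore allow the $(k-1)$-st derivative of the approximant to jump across one hyperplane.

On a line, the remaining errors can be summed by elementary means. We pass from lines to cubes by showing that a function which is close to a spline on most lines is close to a spline in $n$ variables on most of a ball. Multiscale sums of approximation errors go back to Dorronsoro \cite{Dor}, and their reduction to lines was used by Orponen \cite{Orponen}.

\subsection*{Plan of the paper}
Section \ref{sec:top} contains the topological input. Section \ref{sec:line} treats one variable, and Section \ref{sec:balls} the passage from lines to balls. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, its applications in Section \ref{sec:app}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

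We put $\tau=n/k$ and denote the rank of $E$ by $l$. Constants $c,C$ and those implicit in $\lesssim$ and $O(\cdot)$ depend on $n,k,l$ and on parameters already fixed. They never depend on the functions involved, or on a parameter which is yet to be chosen. Balls $B_K$ are centered at the origin, and $\lambda A$ denotes the concentric dilate of a ball, cube or interval $A$.

\section{Barcodes and local modifications}\label{sec:top}

\subsection{Preliminaries}
We refer to \cite[Section 2]{BPPPSS} for barcodes of continuous functions. The stability theorem \cite{CSEH} gives
\begin{equation}\label{eq:stab}
|\beta_j(f)-\beta_j(g)|\le2\|f-g\|_\infty .
\end{equation}
Hence $\sum\beta_j^\tau$ is lower semicontinuous under uniform convergence. Let $\N^\fin_\delta$ count the finite bars longer than $\delta$, and put $\Phi_\delta=\sum_j\min(\beta_j,\delta)$. We shall use the identities
\begin{equation}\label{eq:layer}
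\sum_j\beta_j^\tau=\tau\int_0^\infty\delta^{\tau-1}\N_\delta^\fin\,d\delta,\qquad
\int_0^\infty\min(a,\delta)\,\delta^{\tau-2}d\delta=\frac{a^\tau}{\tau(1-\tau)},
\end{equation}
the second of which requires $\tau<1$. It follows that for $\tau\le1$,
\begin{equation}\label{eq:concave}
\Phi_\delta\le C\sum_i\min(a_i,\delta)\ \text{ for all }\delta>0\quad\Longrightarrow\quad\sum_j\beta_j^\tau\le C\sum_ia_i^\tau ;
\end{equation}
when $\tau=1$, let $\delta\to\infty$.

A semialgebraic function has \emph{complexity} at most $N$ if its graph is defined by at most $N$ polynomials of degree at most $N$. A continuous function of complexity at most $N$ on a compact subset of $\R^n$ has at most $C(n,N)$ bars. Indeed, Hardt's triviality theorem \cite[Theorem 9.3.2]{BCR}, applied with the coefficients as parameters, bounds both the Betti numbers of the sublevel sets and the number of levels at which the homology can change.

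\subsection{The cost of a local modification}
The next lemma is in the spirit of the cellular stability theorem of Skraba and Turner \cite{ST}. It puts no bound on the complexity away from the modification.

\begin{lemma}\label{lem:mod}
Let $X\subset\R^n$ be a compact semialgebraic set and $S$ a closed cube. Let $U,U'$ be continuous semialgebraic functions on $X$ which agree outside the interior of $S$, satisfy $|U-U'|\le a$, and have complexity at most $N$ on $X\cap S$. Then
\[
|\Phi_\delta(U)-\Phi_\delta(U')|\le C(n,N)\min(a,\delta).
\]
\end{lemma}

\begin{proof}
Finitely many compact semialgebraic sets can be triangulated simultaneously, so excision and Mayer--Vietoris sequences are available. For such a set $A\subset X$ put $A_t=A\cap\{U\le t\}$ and $b_t(A)=\dim H_*(A_{t+\delta},A_t)$. Primes will refer to $U'$. The number $b_t(A)$ is the sum of the dimensions of the kernel and the cokernel of $H_*(A_t)\to H_*(A_{t+\delta})$. Counting bar by bar, we get
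\begin{equation}\label{eq:rel}
\int b_t(A)\,dt=2\Phi_\delta(U|_A)+\delta\dim H_*(A).
\end{equation}

Let $A=X\cap S$ and $O=X\setminus\operatorname{int}S$. By Mayer--Vietoris,
\[
|b_t(X)-b_t(O)|\le b_t(A)+b_t(A\cap O),
\]
and the right side has integral $O(\delta)$ by \eqref{eq:rel}. The same holds for $U'$, and $b_t'(O)=b_t(O)$. This gives the bound $C\delta$.

For the bound $Ca$, compare both functions with $\min(U,U')$; thus we may assume $U'\le U$. Put $r_t=\dim H_*(X_t',X_t)=\dim H_*(A_t',A_t)$. The exact sequences of the triples $(X'_{t+\delta},X_{t+\delta},X_t)$ and $(X'_{t+\delta},X'_t,X_t)$ give
\[
|b_t(X)-b'_t(X)|\le r_t+r_{t+\delta}.
\]
Since $A'_{t-a}\subset A_t\subset A_t'\subset A_{t+a}$, the number $r_t$ is at most the dimension of the kernel of $H_*(A_t)\to H_*(A_{t+a})$ plus that of the cokernel of $H_*(A'_{t-a})\to H_*(A'_t)$. Each bar of $U|_A$ or $U'|_A$ contributes at most $a$ to the integral of this sum. Hence $\int r_t\,dt=O(a)$.
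\end{proof}

\section{Spline approximation on a line}\label{sec:line}

\subsection{The result}
From now until Section \ref{sec:dim1} we assume $n\ge2$. Put $r=\max(k-1,1)$. A \emph{spline} is a map
\[
P+a\lambda_+^r,
\]
where $P$ is a polynomial map of degree at most $2k$, $a$ is a constant vector, $\lambda$ is a real affine function, and $\lambda_+=\max(\lambda,0)$. On a line, every spline can be written as $p(t)+a(t-b)_+^r$. We call $b$ its \emph{knot}.

\begin{dfn}\label{def:flat}
Fix $m\in\{0,1\}$ and $0<\eps<1$. Let $f$ be a $C^k$ map on a compact interval $I$, with values in $\R^l$ if $m=0$ and in $\R$ if $m=1$. Let $e(f,I)$ be the uniform distance on $I$ from $f$ to the splines. We say that $f$ is \emph{flat} on $I$ if
\[
\osc_If^{(m)}<\eps\inf\nolimits_I|f^{(m)}|.
\]
In the \emph{exceptional case} $k=m=1$ both definitions are changed: $e(f,I)$ is the distance to the affine functions, and $f$ is flat if $e(f,I)<\eps\osc_If$.
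\end{dfn}

An indexed family of intervals is \emph{regular} if, for each $t>0$, its members of length in $[t,2t]$ have overlap $O(1)$. An interval $I$ is \emph{near} a point $b$ if $\dist(I,b)\lesssim|I|$. We write $\M$ for the uncentered maximal operator on the line.

\begin{prop}\label{prop:line}
Let $f$ be as above on a compact interval $W$. Let $q$ be a polynomial of degree at most $k$, with $q=0$ if $m=0$ or $k=1$, and put $\mu=|f^{(k)}-q|1_W$. Let $Z\subset\R$ have at most $2n$ points, with $Z=\emptyset$ if $m=1$. Call $I\subset W$ \emph{active} if $f$ is not flat on $I$ or $\dist(I,Z)\le|I|/\eps$. Put $\alpha_I=e(f,I)/|I|^k$. Then every regular family $\I$ of active intervals satisfies
\begin{align}
\sum_{I\in\I}|I|\alpha_I^\tau&\lesssim|W|^{1-\tau}\Big(\int\mu\Big)^\tau&&\text{if }k\ge n,\label{eq:line1}\\
\sum_{I\in\I,\ \alpha_I>t}|I|&\lesssim\frac1t\int_{W\cap\{\M\mu>ct\}}\M\mu&&\text{if }k<n,\ t>0.\label{eq:line2}
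\end{align}
\end{prop}

The proof splits into three cases. Knots are needed only in the first.

\subsection{The case $k=n$}
Put $H=f^{(k-1)}$, $A=\int\mu$ and $\eps'=\eps/10$. We may assume $A>0$. Since $k\ge2$, integrating $k-1$ times gives
\begin{equation}\label{eq:L1}
|I|\alpha_I\le\frac1{|I|}\int_I|H-\pi-\sigma|
\end{equation}
for any polynomial $\pi$ of degree at most $k+1$ and any step function $\sigma$ with at most one jump.

Let $h$ have bounded variation on $\R$, and let $\Delta(h,b,I)$ be the infimum of $|I|^{-1}\int_I|h-\sigma|$ over step functions with a single jump at $b$. On each side of $b$, take for $\sigma$ the limit of $h$ at the far end of $I$. This shows that $\Delta(h,b,I)\le|I|^{-1}\int_I|x-b|\,|dh|$. Summing a geometric series for each $x$, we obtain
\begin{equation}\label{eq:chain}
\sum_{I\in\I\text{ near }b}\Delta(h,b,I)\lesssim\Var h.
\end{equation}

\begin{lemma}\label{lem:rolle}
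Suppose that $|H-\pi a|\le\eps'|\pi|$ on an interval $J$, where $a$ is a unit vector and $\pi$ is a real polynomial of degree at most $k+1$ without zeros in $J$. Then there is a set $Z_J$ of $O(1)$ points, including the endpoints of $J$, such that every $I\subset J$ on which $f$ is not flat is near a point of $Z_J$.
\end{lemma}

\begin{proof}
Choose a basis of unit vectors $\theta$ with $\theta\cdot a\ge1/2$ and with determinant bounded away from zero. By Rolle's theorem, each function $\theta\cdot f^{(i)}$, $i\le k-2$, has at most $k$ zeros in $J$. Let $Z_J$ consist of these zeros, the endpoints of $J$, and the real parts of the roots of $\pi$. Put $d(x)=\dist(x,Z_J)$. Then $|\pi'|\lesssim|\pi|/d$, which already proves the lemma if $m=k-1$.

Call $\phi$ \emph{steady} if $\phi(y)/\phi(x)$ lies between two positive constants whenever $x\in J\setminus Z_J$ and $|y-x|\le d(x)/2$. The functions $\theta\cdot H$ are steady. Let $\phi=\theta\cdot f^{(i)}$, $i\le k-2$, and suppose that $\phi'$ is steady. Move from $x$ by $d(x)/2$ in the direction in which $|\phi|$ decreases. No zero of $\phi$ is met, so $d(x)|\phi'(x)|\lesssim|\phi(x)|$. In particular, $\phi$ is steady. By downward induction, $|f^{(m+1)}|\lesssim|f^{(m)}|/d$ if $m\le k-2$. Thus $f$ is flat on $I$ whenever $|I|\le c\dist(I,Z_J)$.
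\end{proof}

Let $\pi_0$ be the primitive of $q$ which agrees with $H$ at an endpoint of $W$. It is either real-valued or a constant vector, and $|H-\pi_0|\le A$. Cut $W$ at $O(1)$ points into intervals on which $|\pi_0|\ge A/\eps'$ or $|\pi_0|\le A/\eps'$. Lemma \ref{lem:rolle} applies to those of the first kind. Consider the members of $\I$ which lie in an interval of the first kind, contain a cut point, or are near $Z$. Each is near one of $O(1)$ points. By \eqref{eq:L1} and \eqref{eq:chain} with $h=(H-\pi_0)1_W$, they contribute $O(A)$ to \eqref{eq:line1}.

It remains to treat the non-flat $I$ inside one interval $W'$ of the second kind. There both $\sup|H|$ and $\Var H$ are $O(A)$. Starting from a point in each component of $W'\cap\{H\ne0\}$, divide that component into consecutive \emph{pieces} $J$ with $\osc_JH\le\eps'\inf_J|H|$, where equality holds unless $J$ contains an endpoint of $W'$. Then $h_J=H1_J$ satisfy
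\[
H=\sum_Jh_J\ \text{ a.e.\ on }W',\qquad\sum_J\Var h_J\lesssim A,
\]
and Lemma \ref{lem:rolle} applies to each piece, with constant $\pi$.

Given $I$, call a piece overlapping $I$ \emph{short} if $|J|\le|I|$ and \emph{long} otherwise. There are at most two long pieces. For any choice of a point $b_I$, inequality \eqref{eq:L1} gives
\[
|I|\alpha_I\le\sum_{J\text{ short}}\frac{|J|}{|I|}\Var h_J+\sum_{J\text{ long}}\Delta(h_J,b_I,I).
\]
The first terms add up to $O(A)$ by regularity. If there is exactly one long piece $J$, then $I$ lies in $J$ or contains an endpoint of $J$, and we choose $b_I\in Z_J$ near $I$. If there are two, say $|J|\ge|J'|$, let $b_I$ be the endpoint of $J$ facing $J'$; it lies in $I$. All pieces between $J$ and $J'$ are short. Hence $J$ is the first piece of length at least $|J'|$ on its side of $J'$, so $J'$ determines $b_I$ up to two possibilities. Thus each piece is paired with only $O(1)$ points $b_I$. By \eqref{eq:chain}, the second terms also add up to $O(A)$. \qed

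\subsection{The case $k\ne n$, $m<k$}
Let $\mu_I$ be the mean of $\mu$ on $I$. Taylor's formula gives $\alpha_I\le\mu_I$. Call an interval \emph{quiet} if it is not active. Subintervals of quiet intervals are quiet.

Let $\mathcal F$ be a regular family of active intervals such that each $3I\cap W$ contains a quiet interval of length $\gtrsim|I|$. The middle thirds of these quiet intervals have bounded overlap: if those of $I$ and $I'$ met and $I'$ were much shorter than $I$, then $I'$ would be quiet. Since $\mu_I\le3\M\mu$ on $3I$, every nondecreasing $\varphi\ge0$ satisfies
\begin{equation}\label{eq:sparse}
\sum_{I\in\mathcal F}|I|\varphi(\mu_I)\lesssim\int_W\varphi(3\M\mu).
\end{equation}
For $k<n$ we use $\varphi(x)=x1_{x>ct}$. For $k>n$ we use $\varphi(x)=x^\tau$ and Kolmogorov's inequality $\int_W(\M\mu)^\tau\lesssim|W|^{1-\tau}(\int\mu)^\tau$. This proves the proposition for such families.

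Put $u=f^{(m)}$. On any $J\subset W$, the map $u$ is within $|J|^{k-m}\mu_J$ of a polynomial of degree at most $2k$. If this polynomial is much larger than the error, Markov's inequality gives a quiet interval of length $c_0|J|$ close to its maximum point. Call $J$ \emph{porous} if it contains a quiet interval of length $c_0|J|$. We have shown that
\begin{equation}\label{eq:full}
\sup\nolimits_J|u|\lesssim|J|^{k-m}\mu_J\qquad\text{if $J$ is not porous.}
\end{equation}
Let $\mathcal S$ be the family of non-porous dyadic subintervals of $W$ which have a porous child. Inequality \eqref{eq:sparse} applies to $\mathcal S$. It also applies to those $I\in\I$ which meet a porous dyadic interval of length in $(|I|/2,|I|]$.

Let $I$ be any other member of $\I$. All small dyadic intervals around a point of $\{u\ne0\}\setminus Z$ are quiet. Hence the part of this set lying in $I$ is covered by non-overlapping intervals $J\in\mathcal S$ with $|J|\le|I|$ and $J\subset3I$. We have $e(f,I)\le\sup_I|u|$ if $m=0$, and $e(f,I)\le\int_I|u|$ if $m=1$. So \eqref{eq:full} gives
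\begin{equation}\label{eq:small}
|I|^k\alpha_I\lesssim\sum_J|J|^k\mu_J,
\end{equation}
with a supremum in place of the sum if $m=0$.

If $k>n$, it follows that $|I|\alpha_I^\tau\lesssim\sum_J(|J|/|I|)^{n-1}|J|\mu_J^\tau$. If $2\le k<n$ and $\alpha_I>t$, the terms of \eqref{eq:small} with $\mu_J\le ct$ can be absorbed in the left side, and
\[
t|I|\lesssim\sum_{\mu_J>ct}(|J|/|I|)^{k-1}|J|\mu_J .
\]
If $k=1$, then $m=0$, and $\alpha_I>t$ implies $|J|\le|I|\lesssim|J|\mu_J/t$ for some $J$; in particular $\mu_J\gtrsim t$. In each case, for fixed $J$, the sum over $I$ is geometric. We conclude by applying \eqref{eq:sparse} to $\mathcal S$. \qed

\subsection{The exceptional case}
Here $\mu=|f'|\le\M\mu$ on $W$. By summation over dyadic multiples of $t$, it is enough to prove \eqref{eq:line2} for the intervals with $t<\alpha_I\le2t$. On such an interval, the secant joining the endpoints of the graph has slope at most $2t/\eps$ in absolute value, and $f$ deviates from it by more than $t|I|$. Round this slope to the nearest $\sigma\in\frac t2(\Z+\frac12)$. There are $O(1)$ possible values of $\sigma$, and we fix one.

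Put $F=f-\sigma x$ and $d_I=t|I|/2$. Using the symmetries $f\mapsto-f$ and $x\mapsto-x$, we may assume that $\sigma\ge t/4$ and that $\min_IF$ is at least $d_I$ below both endpoint values. Fix a minimum point in $I$. For $h\in[d_I/2,d_I]$, take the first point $y$ to its right with $F(y)=\min_IF+h$. Let $G_I$ be the set of these points. Then $F'\ge0$ on $G_I$ and $\int_{G_I}F'\ge|F(G_I)|=d_I/2$.

The component of $\{F<F(y)\}$ ending at $y$ lies in $I$ and contains the minimum point. So $y$ determines $h$, and hence determines $|I|$ up to a factor $2$. By regularity the sets $G_I$ have bounded overlap, and
\[
t\sum|I|\lesssim\int_W(F')_+\le\int_{\{\mu>t/4\}}\mu .
\]
This completes the proof of Proposition \ref{prop:line}. \qed

\subsection{The squared norm}
The polynomial $q$ is needed in order to apply the proposition to $|s|^2$.

\begin{lemma}\label{lem:square}
Let $s\in C^k(W;\R^l)$ satisfy $0<\rho\le|s|\le4\rho$, and let $f=|s|^2/\rho$. One can choose $q$ as in Proposition \ref{prop:line}, with $m=1$, so that $\mu\lesssim\M(|s^{(k)}|1_W)$ and $\int\mu\lesssim\int_W|s^{(k)}|$.
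\end{lemma}

\begin{proof}
Normalize $\rho=|W|=1$ and put $A=\int_W|s^{(k)}|$. Suppose that $A\le1$. Write $s=P+w$, where $P$ is a Taylor polynomial of degree $k-1$. Then $|w^{(i)}|\le A$ and $|P^{(i)}|\lesssim1$ for $i<k$. With $q=(|P|^2)^{(k)}$, the Leibniz rule gives $\mu\lesssim|s^{(k)}|+A$.

If $A>1$, take $q=0$. Cover $W$, with bounded overlap, by subintervals $J$ with $|J|^{k-1}\int_J|s^{(k)}|=1$. On $J$ we have $|s^{(i)}|\lesssim|J|^{-i}$ for $i<k$. Therefore $\mu\lesssim|s^{(k)}|+|J|^{-k}$ on $J$, and the last term is the mean of $|s^{(k)}|$ on $J$.
\end{proof}

\section{From lines to balls}\label{sec:balls}

\subsection{Remez inequalities}
By the Remez inequality \cite{BG}, a polynomial of bounded degree which is $O(\Omega)$ on a subset of measure $\gtrsim1$ of a fixed ball is $O(\Omega)$ on that ball, together with its derivatives. For a spline on a line, one side of any point is free of knots. Hence:
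\begin{itemize}
\item[($*$)] if a spline of one variable is $O(\Omega)$ on sets of length $\gtrsim1$ on each side of $y$, at distance $O(1)$ from $y$, then it is $O(\Omega)$ at $y$.
\end{itemize}

\begin{lemma}\label{lem:remez}
Let $F=P+q\lambda_+^r+a\nu_+^r$, where $P,q$ are polynomials of degree at most $4k$, $a$ is constant, and $\lambda,\nu$ are affine. If $|F|\le\Omega$ on $B_2$ outside a set of sufficiently small measure, then $|F|\lesssim\Omega$ on $B_1$. If $a=0$, the Lipschitz constant of $F$ on $B_1$ is also $O(\Omega)$.
\end{lemma}

\begin{proof}
Let $x\in B_1$. By polar coordinates, there is a segment $\{x+t\theta:|t|\le1\}$ meeting the exceptional set in length at most $1/4$. If one of the intervals $(-\frac12,0)$, $(0,\frac12)$ contains no knot, apply the Remez inequality there. Otherwise, after reversing $t$ if necessary,
\[
F=p(t)+q_1(t)(t-b)_+^r+a_1(t-b')_+^r,\qquad-\tfrac12<b<0<b'<\tfrac12 .
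\]
The outer polynomial branches $p$ and $p+q_1(t-b)^r+a_1(t-b')^r$ are $O(\Omega)$ on $[-1,1]$. Evaluating their difference at $b$ gives $|a_1|(b'-b)^r\lesssim\Omega$. The value $F(x)$ differs from that of the right branch by $|a_1|(b')^r$, so it is $O(\Omega)$.

Now let $a=0$. Either $F$ is a polynomial on $B_{3/2}$, or both sides of $\{\lambda=0\}$ have measure $\gtrsim1$ in $B_2$. In both cases the Remez inequality bounds the derivatives of the relevant branches.
\end{proof}

\subsection{Recognizing polynomials and splines}
We measure sets of lines by $dL=dz\,d\theta$, where $\theta\in S^{n-1}$ is the direction and $z\in\theta^\perp$. A set of measure $\eta$ meets all lines of a given direction in length at most $c$, apart from lines of measure at most $\eta/c$.

Let $P$ be a polynomial of bounded degree. Suppose that on each line from a family of measure $\gtrsim1$, it is within $O(\Omega)$ of a polynomial of degree at most $d$ on a set of length $\gtrsim1$, all inside a fixed ball. Then
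\begin{equation}\label{eq:degree}
P=P_0+O(\Omega)\text{ on that ball,}\qquad\deg P_0\le d.
\end{equation}
Indeed, the Remez inequality on each line shows that the polynomial $(x,\xi)\mapsto\partial_\xi^{d+1}P(x)$ is $O(\Omega)$ on a bounded subset of $\R^{2n}$ of measure $\gtrsim1$. Hence its coefficients are $O(\Omega)$.

In the rest of this section $f$ is a $C^k$ map on $\R^n$, and $\Omega>0$. The first lemma is a continuous version of a low-degree test, cf.\ \cite{RS}.

\begin{lemma}\label{lem:poly}
Let $d\le2k$. Suppose that for all lines $L$ outside a set of measure $\eta$, the map $f$ is within $\Omega$ of a polynomial of degree at most $d$ on $L\cap B_{4n}$. Then there is a polynomial $P$ of degree at most $d$ with $|f-P|\lesssim\Omega$ on $B_2$ outside a set of measure $O(\eta)$.
\end{lemma}

\begin{proof}
We may assume that $\eta$ is small. After a rotation, the exceptional lines in each coordinate direction have measure $O(\eta)$. For each variable choose $d+1$ nodes, independently and uniformly in fixed separated subintervals of $[-2,2]$. Let $\Pi_i$ be Lagrange interpolation in $x_i$ at these nodes. Then
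\[
f-\Pi_1\cdots\Pi_nf=\sum_i\Pi_1\cdots\Pi_{i-1}(1-\Pi_i)f .
\]
At $x\in[-2,2]^n$, the $i$-th term involves $O(1)$ lines in the $i$-th direction, obtained by replacing $x_1,\dots,x_{i-1}$ by nodes. It is $O(\Omega)$ unless one of these lines is exceptional. For random $x$ and random nodes this has probability $O(\eta)$. So for some choice of nodes, $P=\Pi_1\cdots\Pi_nf$ is within $O(\Omega)$ of $f$ outside a set of measure $O(\eta)$. Finally, \eqref{eq:degree} reduces its degree to $d$.
\end{proof}

By a \emph{$K$-chord} we mean a segment $L\cap B_{2K}$, where $L$ meets $B_K$.

\begin{lemma}\label{lem:rigid}
For every $\gamma>0$ there are $K,\eta,C>0$ with the following property. If $f$ is within $\Omega$ of a spline on each $K$-chord outside a set of measure $\eta$, then there is a spline $g$ on $\R^n$ with $|f-g|\le C\Omega$ on $B_1$ outside a set of measure $\gamma$.
\end{lemma}

\begin{proof}
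Take $K$ large and $\eta=K^{-n}$. For $K/4\le|z|\le K/2$, let $\kappa(z)$ be the measure of the set of lines on which $f$ is not within $\Omega$ of a polynomial of degree at most $2k$ inside $z+B_{4n}$. A non-exceptional line belongs to this set only if $z$ is within $4n$ of its knot. The lines meeting $B_K$ have measure $O(K^{n-1})$, so the mean of $\kappa$ is $O(1/K)$. Choose $z$ with $\kappa(z)+\kappa(-z)=O(1/K)$. Lemma \ref{lem:poly} gives polynomials $P_\pm$ with $|f-P_\pm|\lesssim\Omega$ on sets $G_\pm\subset\pm z+B_2$ whose complements in these balls have measure $O(1/K)$.

Consider the lines meeting $B_1$ whose direction $\theta$ is within $1/K$ of $z/|z|$. They pass within $3/2$ of $\pm z$. Call such a line \emph{good} if it is non-exceptional and meets each $G_\pm$ in length at least $1$. For at least half of these directions, the good lines of direction $\theta$ cover $B_1$ up to measure $O(1/K)$. Fix $K$ so that this is less than $\min(\gamma,|B_1|/2)$. From now on constants may depend on $K$.

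Parametrize a good line $L$ by $t=x\cdot\theta$. We claim that there are $a_L$ and $|b_L|\le K$ with
\begin{equation}\label{eq:two}
\begin{aligned}
P_+-P_-&=a_L(t-b_L)^r+O(\Omega)&&\text{on }L\cap B_{2K},\\
f-P_-&=a_L(t-b_L)_+^r+O(\Omega)&&\text{on }L\cap B_1 .
\end{aligned}
\end{equation}
Let $p+a(t-b)_+^r$ approximate $f$ on $L$. Suppose that at least half of $G_-\cap L$ lies to the left of $b$, and at least half of $G_+\cap L$ to the right. Then $P_-$ and $P_+$ are within $O(\Omega)$ of the left and right branches, and we take $a_L=a$, $b_L=b$. Otherwise a single branch is within $O(\Omega)$ of both $P_\pm$, and also of $f$ on $L\cap B_1$. We then take $a_L=b_L=0$.

By \eqref{eq:degree}, $P_+-P_-$ is within $O(\Omega)$ of a polynomial $R$ of degree at most $r$. Fix one of the directions $\theta$ selected above and write $x=y+t\theta$, $y\perp\theta$. Then $R=a_0t^r-r\,w(y)t^{r-1}+\dots$, with $a_0$ constant and $w$ affine. Comparing coefficients in \eqref{eq:two}, we find
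\[
a_L=a_0+O(\Omega),\qquad a_0b_L=w(y)+O(\Omega).
\]
If $|a_0|\le\Omega$, take $g=P_-$. Otherwise $b_L=b(y)+O(\Omega/|a_0|)$, where $b(y)=w(y)\cdot a_0/|a_0|^2$ is affine. Since $t_+^r$ is locally Lipschitz, $g=P_-+a_0(t-b(y))_+^r$ is within $O(\Omega)$ of $f$ on $L\cap B_1$ for every good line of direction $\theta$.
\end{proof}

\subsection{A dichotomy}
Proposition \ref{prop:line} gives no information on flat intervals. The next lemma shows that they do no harm.

\begin{lemma}\label{lem:dich}
Let $m\in\{0,1\}$ and $\gamma>0$. There are $K,C$ such that the following holds for all sufficiently small $\eta,\eps$. Suppose that on each $K$-chord $I$ outside a set of measure $\eta$, either $f$ is flat or $e(f,I)<\Omega$. Then one of the following holds on $B_1$ outside a set of measure $\gamma$:
\begin{itemize}
\item[(a)] $|f-g|\le C\Omega$ for a spline $g$;
\item[(b)] $|f-P|\le\gamma|\nabla^mP|$ for a polynomial $P$ of degree $m$ with $\Omega\le\gamma|\nabla^mP|$.
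\end{itemize}
\end{lemma}

\begin{proof}
It suffices to prove (a), or to find $P$ of degree at most $m$ with
\begin{equation}\label{eq:goal}
|f-P|\lesssim\Omega+\eps|\nabla^mP|
\end{equation}
on $B_1$ outside a set of measure $\gamma$. Indeed, \eqref{eq:goal} gives (a) if $\Omega\ge\eps|\nabla^mP|$, and (b) otherwise.

Assume first that $m<k$. Let $K',\eta'$ be given by Lemma \ref{lem:rigid}, and take $K\ge K'$, $\eta\le\eta'/2$. If the flat chords meeting $B_{K'}$ have measure at most $\eta'/2$, that lemma gives (a). Otherwise, by Fubini, there is $x_0\in B_{2K'}$ for which the directions of the flat chords through $x_0$ have measure $\gtrsim1$, independently of $K$. Let $\Gamma$ be the union of these chords. Let $P$ be the Taylor polynomial of $f$ of degree $m$ at $x_0$, and put $A=|\nabla^mP|$. By flatness, $|f-P|\le4K\eps A$ on $\Gamma$.

Let $y\in B_1$ lie outside the ball of measure $\gamma/2$ centered at $x_0$. We claim that, for large $K$, the lines through $y$ in a set of directions of measure $\gtrsim1$ meet $\Gamma$ in length $\gtrsim1$ on each side of $y$. Consider the planes containing $x_0$ and $y$, and measure angles from $y-x_0$. For a set of such planes of measure $\gtrsim1$ (there is only one plane if $n=2$), the angles $\phi\in[c,\pi-c]$ of the chords of $\Gamma$ form a set of measure at least $5c$. Split it into five consecutive parts of equal measure, and take $\psi$ in the middle part. The line through $y$ at angle $\psi$ meets the line through $x_0$ at angle $\phi$ at signed distance
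\[
t=|y-x_0|\frac{\sin\phi}{\sin(\psi-\phi)}
\]
from $y$. This is positive for $\phi$ in the first part and negative for $\phi$ in the last. On both parts $|t|\lesssim1$ and $dt/d\phi\gtrsim1$. The claim follows, and we fix $K$.

For all such $y$ outside a set of measure $O(\eta)$, one of these lines is non-exceptional. If $f$ is within $\Omega$ of a spline on it, then ($*$) gives \eqref{eq:goal} at $y$. If $f$ is flat on it, then $f$ is within $O(\eps A')$ of a polynomial $p$ of degree $m$, where $A'=|p^{(m)}|$. The Remez inequality gives $|p-P|\lesssim\eps(A+A')$ on the chord. Hence $A'\lesssim A$, and \eqref{eq:goal} holds again.

In the exceptional case take $K=4n$. On a non-exceptional chord, $f$ is within $\Omega+\eps\osc f$ of an affine function. So if $|f-f_0|\le A$ on a part of length $\gtrsim1$ of this chord, for some constant $f_0$, then $|f-f_0|\lesssim A+\Omega$ on the whole chord.

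Let $A$ be the least number such that $|f-f_0|\le A$ on half of $B_1$ for some $f_0$. Through each point of $B_{2K}$, the lines in a set of directions of measure $\gtrsim1$ meet this half in length $\gtrsim1$. Hence $|f-f_0|\lesssim A+\Omega$ on $B_{2K}$ outside a set of measure $O(\eta)$. Consequently $\osc f\lesssim A+\Omega$ on all chords outside a set of measure $O(\eta)$. Lemma \ref{lem:poly} now gives an affine $P$ with $|f-P|\lesssim\Omega+\eps A$ on $B_1$ outside a set of measure $O(\eta)$. By minimality, $A\le|\nabla P|+O(\Omega+\eps A)$, and \eqref{eq:goal} follows.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We first prove a local statement.

\begin{theorem}\label{thm:cube}
Let $s\in C^k_c(\R^n;\R^l)$, and let $X$ be $[0,1]^n$ or one of its faces. Then
\[
\sum_j\beta_j\big(\pm|s|\big|_X\big)^\tau\lesssim\big(\|D^ks\|_Y+\|s\|_\infty\big)^\tau .
\]
\end{theorem}

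We may assume that $s\not\equiv0$.

\subsection{Local models}
Let $\D_j$ be the set of closed dyadic cubes of side $2^{-j}$ which meet $[0,1]^n$, and let $\D=\bigcup_{j\ge0}\D_j$. For $Q\in\D$ with center $x_Q$ and side $\ell_Q$, let $B_Q$ be the ball of radius $10n\ell_Q$ around $x_Q$. For a family $a=(a_Q)_{Q\in\D}$ of nonnegative numbers put
\[
\|a\|=\Big(\sum_Qa_Q^\tau\Big)^{1/\tau}\ \text{ if }k\ge n,\qquad
\|a\|=\int_0^\infty\Big(\sum_{a_Q>t\ell_Q^k}|Q|\Big)^{1/\tau}dt\ \text{ if }k<n .
\]
This is a quasi-norm. It grows by at most a constant factor if each $a_Q$ is replaced by the sum over cubes of comparable size at distance $O(\ell_Q)$.

\begin{prop}\label{prop:models}
Fix a small $\eps_0>0$. There are numbers $\Omega_Q$ with $\|(\Omega_Q)\|\lesssim\|D^ks\|_Y+\|s\|_\infty$, and sets $G_Q\subset B_Q$ with $|B_Q\setminus G_Q|\le\eps_0|Q|$, such that each $Q\in\D$ has one of the following types.
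\begin{itemize}
\item[(A)] $|s-g|\le\Omega_Q$ on $G_Q$ for a spline $g$.
\item[(B)] For some $\rho>0$ and a real spline $h$ we have $\Omega_Q\le\eps_0\rho$, and on $G_Q$,
\[
\big||s|^2-\rho^2\big|\le\eps_0\rho^2,\qquad\big||s|^2-h\big|\le\rho\,\Omega_Q .
\]
\item[(C)] $B_Q\subset(0,1)^n$, and {\rm(B)} holds with a non-constant affine $h$ and with $\Omega_Q$ replaced by $\Omega_Q^*=\eps_0\ell_Q|\nabla h|/\rho$.
\end{itemize}
The cubes of $\D_0$ have type {\rm(A)} with $g=0$. If we put $\Omega_Q^*=\Omega_Q$ for types {\rm(A)} and {\rm(B)}, then $\Omega_Q^*\le C(s)\ell_Q$ for all $Q$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:dich} with $m=1$ and $\gamma_1=\eps_0(10n)^{-n}$. This gives a constant $K_1$ and a flatness parameter for $m=1$. Then apply it with $m=0$, rescaled so that the conclusion holds on $B_{4K_1}$, with a much smaller accuracy $\gamma_0$. This gives $K_0$, which we may enlarge, and a flatness parameter $\eps$ for $m=0$, which we may decrease. Take $\eta$ small enough for both.

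For a line $L$ meeting $K_mB_Q$ put $I_m=L\cap2K_mB_Q$. Let $Z$ be the set where $L$ crosses the hyperplanes of the facets of $[0,1]^n$. Define
\[
\omega_0(Q,L)=e(s,I_0),\qquad\omega_1(Q,L)=e(|s|^2,I_1)/\inf\nolimits_{I_1}|s|,
\]
with the following exceptions. We put $\omega_0=0$ unless $I_0$ is active for $s$ and $Z$. We put $\omega_1=0$ unless $0<\sup_{I_1}|s|\le2\inf_{I_1}|s|$ and $|s|^2$ is not flat on $I_1$. Let $\omega_Q\ge0$ be the least number for which both sets $\{L:\omega_m(Q,L)>\omega_Q\}$ have measure at most $\eta\ell_Q^{n-1}$. We shall choose $\Omega_Q\lesssim\Omega$, where
\[
\Omega=\omega_Q+\ell_Q^{k+1}\|s\|_\infty .
\]

\emph{Summability.} Clearly $\|(\ell_Q^{k+1})\|\lesssim1$. By the definition of $\omega_Q$,
\begin{equation}\label{eq:fubini}
\sum_{\omega_Q>t\ell_Q^k}|Q|\lesssim\sum_{m=0,1}\int\sum_{Q:\ \omega_m(Q,L)>t\ell_Q^k}\ell_Q\ dL .
\end{equation}
For fixed $L$ and $m$, the intervals $I_m$ form a regular family inside a fixed ball $B$, and $|I_m|$ is comparable to $\ell_Q$. For $m=0$ we apply Proposition \ref{prop:line} to $s$ on $L\cap B$. For $m=1$, each interval with $\omega_1\ne0$ lies in a component $W$ of $L\cap B\cap\{2^i\le|s|\le2^{i+2}\}$ for some $i\in\Z$. These components have overlap at most $3$. On each we apply Proposition \ref{prop:line} to $2^{-i}|s|^2$, with $q$ from Lemma \ref{lem:square}.

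If $k\ge n$, integrate \eqref{eq:fubini} against $t^{\tau-1}dt$ and use H\"older's inequality, first in $W$ and then in $L$. We get
\[
\sum_Q\omega_Q^\tau\lesssim\int_{L\cap B\ne\emptyset}\Big(\int_L|D^ks|\Big)^\tau dL\lesssim\|D^ks\|_{L^1}^\tau .
\]
If $k<n$, let $F(x,\theta)$ be obtained from $|D^ks|$ by applying $\M$ twice in the direction $\theta$. By Marcinkiewicz interpolation, the norm of $F$ in $L^{\tau,1}(\R^n\times S^{n-1})$ is $O(\|D^ks\|_Y)$. The right side of \eqref{eq:fubini} is $O(t^{-1}\int_{F>ct}F)$. With $\lambda_j=|\{F>2^j\}|$, and since $\tau>1$,
\[
\|(\omega_Q)\|\lesssim\sum_i2^i\Big(\sum_{j\ge i}2^{j-i}\lambda_j\Big)^{1/\tau}\lesssim\sum_j2^j\lambda_j^{1/\tau}\lesssim\|D^ks\|_Y .
\]

\emph{Types.} For $Q\in\D_0$ take $\Omega_Q=\|s\|_\infty$. For other cubes rescale so that $B_Q=B_1$. If $B_Q$ meets a facet of $[0,1]^n$, every $K_0$-chord at an angle at least $C\eps$ to that facet is active. The remaining chords have small measure, so Lemma \ref{lem:rigid} gives (A).

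Otherwise apply Lemma \ref{lem:dich} to $s$. Alternative (a) gives (A). In alternative (b) there is a vector $s_0$ of norm $\rho$ such that $\Omega\le\gamma_0\rho$ and $|s-s_0|\le\gamma_0\rho$ on $B_{4K_1}$ outside a set of measure $\gamma_0$. All lines meeting $B_{K_1}$, apart from a set of measure $O(\gamma_0+\eta)$, meet this exceptional set in length at most $1$ and satisfy $\omega_0<\Omega$. On such a line, flatness or ($*$) gives $|s-s_0|\lesssim(\gamma_0+\eps)\rho$ along the whole of $I_1$. Hence, on $I_1$, either $|s|^2$ is flat or $e(|s|^2,I_1)<2\rho\Omega$.

We can therefore apply Lemma \ref{lem:dich} to $|s|^2$. In alternative (a) we have $||s|^2-h|\le C\rho\Omega$. This is (B) if $C\Omega\le\eps_0\rho$. If not, then $\rho\lesssim\Omega$, and (A) holds with $g=0$. In alternative (b) we have, in the original scale, $||s|^2-h|\le\eps_0\ell_Q|\nabla h|$ on $G_Q$ with $h$ affine. It follows that $\ell_Q|\nabla h|\le C(n)\osc_{G_Q}|s|^2$. So $\Omega_Q^*\le\eps_0\rho$, which is (C); here we put $\Omega_Q=\Omega$.

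The last estimate for $\nabla h$ also gives $\Omega^*_Q\le C(s)\ell_Q$ for type (C). For the other types this follows from $\omega_m\le C(s)\ell_Q$, since $s$ is Lipschitz.
\end{proof}

\subsection{Gluing the models}
Put $v_Q=|g|^2$ for type (A), and $v_Q=h$ for types (B) and (C). Every $v_Q$ has the form $P+q\lambda_+^r$ of Lemma \ref{lem:remez}. The \emph{neighbors} of $Q\in\D_j$ are the cubes $Q'\in\D_j\cup\D_{j+1}$ with $2Q'\cap2Q\ne\emptyset$. Their balls contain the ball of radius $2\sqrt n\,\ell_Q$ around $x_Q$. We apply Lemma \ref{lem:remez} on that ball, and obtain estimates on $2Q$ with constants independent of $\eps_0$.

For a neighbor of type (B) or (C), the lemma gives $h\ge\rho^2/2$ on $2Q$. We claim that any two neighbors satisfy
\begin{equation}\label{eq:compare}
\big|\sqrt{v_{Q'}}-\sqrt{v_{Q''}}\big|\lesssim\Omega^*_{Q'}+\Omega^*_{Q''}\quad\text{on }2Q .
\end{equation}
If both have type (A), apply the lemma to $g'-g''$. If neither does, then $\rho'$ and $\rho''$ are comparable, and we apply it to $h'-h''$. Suppose that only $Q'$ has type (A). If $\Omega_{Q'}\le\rho''$, apply the lemma to $|g'|^2-h''$, which is $O(\rho''(\Omega_{Q'}+\Omega^*_{Q''}))$ on $G_{Q'}\cap G_{Q''}$, and divide by $\sqrt{h''}$. If $\Omega_{Q'}>\rho''$, the lemma shows that both $|g'|$ and $\sqrt{h''}$ are $O(\Omega_{Q'})$. This proves \eqref{eq:compare}.

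Let $\chi_Q(x)=\prod_i(1-|x_i-(x_Q)_i|/\ell_Q)_+$. This function is supported in $2Q$, and $\sum_{Q\in\D_j}\chi_Q=1$ on $[0,1]^n$. On $X$ put
\[
V_j=\sum_{Q\in\D_j}\chi_Qv_Q,\qquad U_j=\pm\sqrt{V_j}.
\]
Then $V_0=0$. The constant $s(x_Q)$ is a model of type (A) with error $C(s)\ell_Q$. Comparing it with $v_Q$ as in \eqref{eq:compare}, we see that $U_j\to\pm|s|$ uniformly.

Call a finite set $T\subset\D$ \emph{admissible} if, along with each $Q$, it contains all larger cubes $\hat Q\in\D$ with $2\hat Q\cap2Q\ne\emptyset$. Put
\[
V_T=\sum_j\sum_{Q\in T\cap\D_j}\chi_Q(V_{j+1}-V_j),\qquad U_T=\pm\sqrt{V_T}.
\]
For $T=\bigcup_{j<J}\D_j$ we recover $U_J$. Suppose that $Q\in\D_j\setminus T$, and that $T$ and $T'=T\cup\{Q\}$ are admissible. On $2Q$, both $V_T$ and $V_{T'}$ have the form $V_j+\chi(V_{j+1}-V_j)$, where $\chi$ is a partial sum of the partition of unity of level $j$. Thus they are convex combinations of the models of the neighbors of $Q$. The weights are piecewise polynomial, with Lipschitz constant $O(1/\ell_Q)$. In particular, $V_T\ge0$ for all admissible $T$, by induction.

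Put $a_Q=C\sum\Omega_{Q'}$, where the sum is over the neighbors of $Q$ and $C$ is large. Then
\begin{equation}\label{eq:a}
\|a\|\lesssim\|D^ks\|_Y+\|s\|_\infty .
\end{equation}

\begin{lemma}\label{lem:step}
If $\eps_0$ is small enough, then for $T,T'$ as above either $|U_{T'}-U_T|\le a_Q1_{2Q}$, or $U_{T'}=U_T\circ\phi$ for a homeomorphism $\phi$ of $X$ supported in $2Q$.
\end{lemma}

\begin{proof}
Let $Q'$ be a neighbor with the largest $\Omega^*_{Q'}$. If it has type (A) or (B), the first alternative follows from \eqref{eq:compare}.

Suppose that it has type (C), with data $h,\rho$. Then $2Q\subset(0,1)^n$, so we may assume $X=[0,1]^n$. Every neighbor $Q''$ has $\Omega^*_{Q''}\le\Omega^*_{Q'}\le\eps_0\rho$. Therefore
\[
|v_{Q''}-h|\lesssim\rho\,\Omega^*_{Q'}\le\eps_0\ell_Q|\nabla h|\quad\text{on }G_{Q'}\cap G_{Q''}.
\]
By Lemma \ref{lem:remez}, this bound holds on $2Q$, and $v_{Q''}-h$ has Lipschitz constant $O(\eps_0|\nabla h|)$ there. So $V_T-h$ and $V_{T'}-h$ have Lipschitz constants at most $|\nabla h|/2$ on $2Q$. Hence $V_T$ and $V_{T'}$ increase strictly along each chord of $2Q$ in the direction $\nabla h$, and they agree at its ends. The equation $V_{T'}=V_T\circ\phi$ defines a bijection $\phi$ of $2Q$ which preserves these chords and fixes the boundary. Its graph is closed, so it is a homeomorphism.
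\end{proof}

We now fix $\eps_0$. Add the cubes of an admissible set one by one, in order of decreasing size. Homeomorphisms preserve barcodes, so Lemmas \ref{lem:mod} and \ref{lem:step} give
\begin{equation}\label{eq:PhiT}
\Phi_\delta(U_T)\lesssim\sum_{Q\in T}\min(a_Q,\delta).
\end{equation}

\subsection{The case of a cube, $n\ge2$}
By \eqref{eq:stab} and \eqref{eq:a}, it suffices to prove that $\sum_j\beta_j(U_J)^\tau\lesssim\|a\|^\tau$ uniformly in $J$. For $k\ge n$ this follows from \eqref{eq:PhiT} and \eqref{eq:concave}.

Let $k<n$, and consider only cubes of levels $j<J$. Write $Q'\sim Q$ if these cubes have the same size and $|x_Q-x_{Q'}|_\infty\le\Lambda\ell_Q$, where $\Lambda=3^{n+2}$. Put $\tilde a_Q=\sum_{Q'\sim Q}a_{Q'}$. A \emph{chain} is a sequence of cubes, each a child of the preceding one. Let $d_Q$ be the largest sum of $\tilde a$ along a chain starting at $Q$. Given $\delta>0$, put
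\[
T=\{Q':\ Q'\sim Q\text{ for some $Q$ with }d_Q>\delta\}.
\]
This set is admissible. Indeed, let $Q'\sim Q$ with $d_Q>\delta$, and let $\hat Q$ be a larger cube with $2\hat Q\cap2Q'\ne\emptyset$. The ancestor of $Q$ of the same size as $\hat Q$ also has $d>\delta$, and its center is within $(2+\Lambda/2)\ell_{\hat Q}\le\Lambda\ell_{\hat Q}$ of $x_{\hat Q}$.

We claim that $U_J$ is within $\delta$ of the composition of $U_T$ with a homeomorphism. Color each level with $3^n$ colors so that cubes of one color have disjoint doubles. Add the cubes $Q_1,\dots,Q_N$ not in $T$ in order of decreasing size, and color by color within a level. By Lemma \ref{lem:step} we get functions $U^0=U_T,\dots,U^N=U_J$ and homeomorphisms $\phi_i$ supported in $2Q_i$ with
\[
|U^i-U^{i-1}\circ\phi_i|\le a_{Q_i}1_{2Q_i}.
\]
For $x\in X$ put $y_N=x$ and $y_{i-1}=\phi_i(y_i)$. Then $|U_J(x)-U_T(y_0)|$ is at most the sum of $a_{Q_i}$ over those $i$ for which $y_i\in2Q_i$. One color of level $j$ moves a point by at most $2^{1-j}$, so $|y_i-x|_\infty\le4\cdot3^n\ell_{Q_i}$. Fix a chain of cubes containing $x$, with one cube on each level. If $y_i\in2Q_i$, then $Q_i\sim Q$ for a cube $Q$ of this chain, and $d_Q\le\delta$ because $Q_i\notin T$. The sum of $\tilde a_Q$ over the cubes of the chain with $d_Q\le\delta$ is at most $\delta$. This proves the claim.

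By \eqref{eq:stab} and \eqref{eq:PhiT},
\[
\N^\fin_{3\delta}(U_J)\le\N_\delta^\fin(U_T)\le\frac{\Phi_\delta(U_T)}\delta\lesssim\frac1\delta\sum_{d_Q>\delta}\tilde a_Q .
\]
Since $\tau>1$, identity \eqref{eq:layer} gives $\sum_j\beta_j(U_J)^\tau\lesssim\sum_Q\tilde a_Qd_Q^{\tau-1}$.

Join each cube above the last level to one of its children with the largest $d$. This partitions the cubes into chains $\Gamma$. For $Q\in\Gamma$ we have $d_Q\le A_\Gamma:=\sum_{Q'\in\Gamma}\tilde a_{Q'}$, so the last sum is at most $\sum_\Gamma A_\Gamma^\tau$. Let $\mathcal E_i$ be the set of cubes with $2^i<\tilde a_Q/\ell_Q^k\le2^{i+1}$. The numbers $\ell_Q^k=|Q|^{1/\tau}$ decrease geometrically along a chain, whence
\[
A_\Gamma\lesssim\sum_i2^i\Big(\sum_{Q\in\Gamma\cap\mathcal E_i}|Q|\Big)^{1/\tau}.
\]
Minkowski's inequality now yields
\[
\Big(\sum_\Gamma A_\Gamma^\tau\Big)^{1/\tau}\lesssim\sum_i2^i\Big(\sum_{Q\in\mathcal E_i}|Q|\Big)^{1/\tau}\lesssim\|\tilde a\|\lesssim\|a\| .
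\]
This proves Theorem \ref{thm:cube} for $n\ge2$. \qed

\subsection{The case of an interval}\label{sec:dim1}
Let $n=1$, so that $\tau=1/k$. The scalar estimate below is classical, cf.\ \cite{LP}, and the subdivision resembles that of \cite{PR}. By approximation we may assume that $s$ is a nonzero polynomial on $X=[0,1]$.

For a piecewise monotone function $g$ on an interval $W$, put $\mathcal V(g,W)=\sum\Delta_i^\tau$, where $\Delta_i$ are its oscillations on the maximal intervals of monotonicity. This quantity is subadditive in $W$. The number $\Phi_\delta(g)$ is the integral over $t$ of the number of gaps between components of $\{g\le t\}$ on which $g\le t+\delta$. Each such gap starts on an increasing branch which crosses $t$ and ends at height at most $t+\delta$. Hence $\Phi_\delta(g)\le\sum\min(\Delta_i,\delta)$, and $\sum\beta_j(\pm g)^\tau\le\mathcal V(g,W)$ by \eqref{eq:concave}.

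If $g\in C^k$, group the intervals of monotonicity into blocks $J$ of $k$ consecutive ones. By Rolle's theorem, $\osc_Jg\le|J|^{k-1}\int_J|g^{(k)}|$ on every complete block. H\"older's inequality gives
\begin{equation}\label{eq:scalar}
\mathcal V(g,W)\lesssim\Big(\osc_Wg+|W|^{k-1}\int_W|g^{(k)}|\Big)^\tau .
\end{equation}

Divide $X\cap\{s\ne0\}$ into consecutive intervals $W$ with
\[
\osc_Ws+|W|^{k-1}\int_W|s^{(k)}|\le\rho_W:=\inf\nolimits_W|s|,
\]
where equality holds unless $W$ contains $0$ or $1$. On $W$ we have $|s^{(i)}|\lesssim\rho_W|W|^{-i}$ for $i<k$. The chain rule and \eqref{eq:scalar} give $\mathcal V(|s|,W)\lesssim\rho_W^\tau$. It remains to sum $\rho_W^\tau$.

The two end intervals contribute $O(\|s\|_\infty^\tau)$. Those on which the integral term is at least $\rho_W/2$ contribute $O(\|s^{(k)}\|_{L^1}^\tau)$, by H\"older's inequality. On each remaining interval, for some coordinate $s_i$, the function $\operatorname{sgn}(s_i)|s_i|^\tau$ varies by at least $c\rho_W^\tau$. Its total variation is at most $2\mathcal V(s_i,X)$, which is bounded by \eqref{eq:scalar}. This completes the proof of Theorem \ref{thm:cube}. \qed

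\subsection{General case}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By density and \eqref{eq:stab}, we may assume that $s$ is smooth. We use \cite[Propositions 4.8 and 5.5]{BPPPSS}: the manifold $M$ is covered by smoothly embedded cubes $A_1,\dots,A_N$ whose nonempty intersections are faces, and every continuous $f$ satisfies
\[
\N_{2^N\delta}(f)\le\sum_{i_1<\dots<i_d}\N_\delta\big(f|_{A_{i_1}\cap\dots\cap A_{i_d}}\big).
\]
Trivialize $E$ orthogonally over each cube. Extend $s$ from that cube to a compactly supported $C^k$ map on $\R^n$ by higher order reflections and a cutoff. These operations are bounded in $\W^k$, so Theorem \ref{thm:cube} applies to every face with the bound $C\|s\|_{\W^k}^\tau$.

Each face has one infinite bar, and no finite bar of $\pm|s|$ is longer than $\|s\|_\infty\lesssim\|s\|_{\W^k}$. Integrating the displayed inequality against $\delta^{\tau-1}d\delta$ over $(0,\|s\|_\infty)$, we obtain \eqref{eq:main}. For a real function $f$, apply this to $s=f+\|f\|_\infty$.
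\end{proof}

\section{Proofs of the applications}\label{sec:app}

\begin{proof}[Proof of Corollary \ref{cor:count}]
We have $\delta^\tau\N_\delta^\fin\le\sum_j\min(\beta_j,\delta)^\tau$. The right side is bounded by \eqref{eq:main}, and it tends to zero with $\delta$ by dominated convergence. In degree $i$ there are $\dim H_i(M)$ infinite bars. Finally, $m_i(s,\delta)$ and $z_i(s,\delta)$ are at most the numbers of bars of degree $i$ longer than $\delta/2$ for $-|s|$ and $|s|$, respectively \cite[Section 6.1]{BPPPSS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ind}]
For \v Cech homology, the persistence module of $f$ is the product of the interval modules of its bars \cite{Schmahl}. So $b(\{f\le t\})$ is the number of bars containing $t$. The Mayer--Vietoris sequence gives
\[
b(f^{-1}(t))\le b(\{f\le t\})+b(\{f\ge t\})+b(M)\le3b(M)+\sum_I1_I(t),
\]
where $I$ runs over the finite bars of $f$ and the reflected finite bars of $-f$. Since $k/n\ge1$, the norm of the right side in $L^{k/n}([\min f,\max f])$ is at most
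\[
3b(M)(\osc f)^{n/k}+\sum_I|I|^{n/k}\le C\|f\|_{W^{k,1}}^{n/k}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We construct nonnegative functions supported in an interior chart, and multiply them by a unit section of $E$ over that chart. Fix a smooth, radial, radially nonincreasing function $\phi$, supported in $B_1$ and equal to $1$ on $B_{1/2}$.

(i) Discard the zero terms and normalize $\sum b_j^\tau=1$. Choose $b_j'\ge b_j$ with $\sum(b_j')^\tau\le2$, and with $b_j/b_j'\to0$ if the sequence is infinite. Dyadic cubes of total volume at most $1$ can be packed into a unit cube in order of decreasing size. Hence a fixed coordinate cube contains disjoint closed balls with centers $x_j$ and radii $r_j=c(b_j')^{1/k}$. Let $0\le\chi\le1$ be a cutoff equal to $1$ near this cube, and put
\[
f=b_1\chi-\sum_jb_j\,\phi\big((x-x_j)/r_j\big).
\]
The series converges in $C^k$, and $\|f\|_{C^k}\lesssim1$. Below the level $b_1$, the $j$-th ball contains a separate component of the sublevel set, born at $b_1-b_j$. The set $\{\chi=0\}$ gives a further component, born at the minimal level $0$, which accounts for the infinite bar in degree $0$. So $\beta_j(f)\ge b_j$ for all $j$.

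(ii) Put $f_N=N^{-1}\sum_{i=1}^N\phi(2^ix)$. Then $D^kf_N$ is supported in the shell $2^{-N-1}\le|x|\le1/2$, where it is $O(N^{-1}|x|^{-k})$. Its norm in $L^{n/k,q}$ is $O(N^{1/q-1})$, which tends to zero. The same bound holds for the derivatives of lower order.

Let $f$ be the sum of two copies of $f_N$ with disjoint supports. For $0\le t<1$, the sets $\{f>t\}$ form a nested family of pairs of disjoint balls. Hence $-f$ has a finite bar of length $1$ in degree $0$. Also, $H_n(M,\{f\le t\})$ is two-dimensional and independent of $t\in[0,1)$, while $\dim H_n(M)\le1$. By the exact sequence of the pair, $f$ has a finite bar of length $1$ in degree $n-1$. \qed

\end{document}
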